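# Approximate Voronoi Diagrams for Sites of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ points in fixed dimension, allowing a small relative error reduces the size of the Voronoi diagram to linear. We determine what happens when the sites are segments, triangles or objects of higher dimension. Given $n$ simplices or flats of dimension at most $k$ in $\mathbb R^d$, we partition space into $\widetilde O(n^{k+1}/\varepsilon^d)$ convex cells of constant complexity, each with a single $(1+\varepsilon)$-approximate nearest site. A query point can be located in $O(\log(n/\varepsilon))$ time. The sites may intersect, the bounds do not depend on the spread, and the exponent $k+1$ is optimal. For simplices, the same query time is possible with $\widetilde O(n^{k+1}/\varepsilon^{d/2})$ storage. Our approach is to multiply the distances by random weights. It also shows that, for disjoint $k$-dimensional semi-algebraic sites, suitable weights in $[1,1+\varepsilon]$ reduce the complexity of the Euclidean Voronoi diagram to $O(n^{k+1+\delta}/\varepsilon^{d-1})$ for any fixed $\delta>0$.

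## 1 Introduction

The Voronoi diagram is the basic tool for nearest-neighbor searching, but it is large. For $n$ points in $\mathbb R^d$ it can have $\Theta(n^{\lceil d/2\rceil})$ faces. For other sites much less is understood. Even for lines in $\mathbb R^3$, the published bounds are $\Omega(n^2)$ and $O(n^{3+\delta})$ [5, 18, 19].

Approximation changes the picture. Let $S$ be a set of $n$ sites in $\mathbb R^d$, where $d$ is constant. A site $s$ is an *$\varepsilon$-approximate nearest neighbor* ($\varepsilon$-ANN) of $q$ if $\operatorname{dist}(q,s)\le(1+\varepsilon)\operatorname{dist}(q,S)$. An *$\varepsilon$-approximate Voronoi diagram* ($\varepsilon$-AVD) is a partition of space into cells, each with a *representative* site that is an $\varepsilon$-ANN of all its points. Our cells will be convex polyhedra with $O(1)$ facets. Har-Peled [13] showed that point sites have AVDs of near-linear size. Later work made the size linear in $n$ [7], and achieved $O(\log(n/\varepsilon))$ query time with $O(n/\varepsilon^{d/2})$ storage [6].

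In this paper we extend this theory to sites of every dimension. The exponent of $n$ turns out to be determined by the dimension of the sites alone. Throughout, $\widetilde O(\cdot)$ hides a factor $\log^{O(1)}n$, whose exponent depends only on $d$. Our main result is the following.

**Theorem 1.** *Let $S$ be any set of $n$ simplices of dimension at most $k$ in $\mathbb R^d$, where $0\le k<d$, and let $0<\varepsilon\le1$.*

*(a) There is an $\varepsilon$-AVD for $S$ with $\widetilde O(n^{k+1}/\varepsilon^d)$ cells. An index of the same size finds a cell containing a query point using $O(\log(n/\varepsilon))$ linear tests. The same holds for flats of dimension at most $k$.*

*(b) There is a data structure that answers $\varepsilon$-ANN queries in $O(\log(n/\varepsilon))$ time with $\widetilde O(n^{k+1}/\varepsilon^{d/2})$ storage.*

Any AVD with convex cells needs $\Omega(n^{k+1})$ cells in the worst case (Appendix A). Thus, for fixed $\varepsilon$, part (a) is optimal up to logarithmic factors for all $k$ and $d$.

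Our method also applies to curved sites. Give each site $s$ a weight $w_s$, and let $I(q)$ be the set of sites minimizing $w_s\operatorname{dist}(q,s)$. The *faces* of the weighted Voronoi diagram are the sets $V_I=\{q: I\subseteq I(q)\}$, where $I$ ranges over the values of $I(\cdot)$. Its *complexity* is the total number of connected components of the faces.

**Theorem 2.** *Let $S$ be a set of $n$ pairwise disjoint closed semi-algebraic sets in $\mathbb R^d$, of constant description complexity and dimension at most $k$. For every $0<\varepsilon\le1$ there are weights in $[1,1+\varepsilon]$ for which the weighted Euclidean Voronoi diagram has complexity $O(n^{k+1+\delta}/\varepsilon^{d-1})$, for any fixed $\delta>0$.*

In particular, lines and algebraic curves in any fixed dimension have near-quadratic Voronoi diagrams once their distances are rescaled by at most one percent.

Two earlier works are closest to ours. Agarwal, Rubin, and Sharir [4] answer $\varepsilon$-ANN queries among $k$-flats in polylogarithmic time with $n^{k+1}(\log n/\varepsilon)^{O(1)}$ storage. Their structure is a multi-level search tree, and they left open whether an AVD can be obtained (see the discussion in [2]). Abdelkader and Mount [2] gave a partial answer for disjoint segments of spread $\Delta$. They cover space by overlapping ellipsoids, with $O((n^2/\varepsilon^d)\log(\Delta/\varepsilon))$ storage and $O(\log(\Delta/\varepsilon))$ query time. They asked for $O(n^2/\varepsilon^{d/2})$ storage and $O(\log(n/\varepsilon))$ query time, with no dependence on $\Delta$. Theorem 1(a) answers the first question for every $k$. The case $k=1$ of Theorem 1(b) answers the second, up to logarithmic factors in the storage. For disjoint polyhedra in $\mathbb R^3$, near-quadratic structures were already known through polyhedral distance functions [16].

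Our construction puts the sites in random order and penalizes the later ones slightly. Then only $O(\log^2 n)$ sites are nearly tied for the minimum at any point. Moreover, against sites with smaller penalties, the region of a site lies below the lower envelope of $k$-variate functions. This accounts for about $n^k$ cells per site.

Several ingredients come from earlier work. Random weights were used to simplify planar unions and Voronoi diagrams in [3, 14]. Our penalties are a discrete analogue of the exponential shifts of Miller, Peng, and Xu [17]. We also use Clarkson's conflict lists [11], Yao's narrow cones [21], Chazelle's analysis of hierarchical cuttings [10], and the convexification method of Abdelkader, Arya, da Fonseca, and Mount [1].

Section 2 introduces the penalties, and Section 3 partitions space according to them. Section 4 presents the data structure and proves Theorem 1, using a lemma on envelopes that is proved in Section 5. Section 6 proves Theorem 2.

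## 2 Penalizing Distances

We work in the real RAM model. By repeating sites, we may assume that $n$ exceeds any fixed constant. A *partition* consists of closed sets with disjoint interiors, and sets of less than full dimension are dropped. Queries are perturbed symbolically so that they avoid all hyperplanes of the construction. The closed cell that is found still contains the original query.

A hyperplane *crosses* a simplex if it meets its relative interior without containing it. We use the following form of the cutting lemma.

**Fact A** ([10], see also [9]). *Let $j\ge1$ be constant, and consider a multiset of at most $m$ hyperplanes in $\mathbb R^j$.*

*(i) Let $\tau$ be a simplex, and let $v$ count the sets of $j$ hyperplanes that meet in a single point interior to $\tau$. For $B\ge1$, we can partition $\tau$ into $O(B^{j-1}+v(B/m)^j)$ simplices, each crossed by at most $m/B$ hyperplanes.*

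*(ii) A convex polytope with $O(1)$ facets can be partitioned into $O((m+1)^j)$ simplices crossed by no hyperplane. An index of the same size locates a point with $O(\log(m+2))$ linear tests.*

We refer to (ii) as *resolving* the hyperplanes. Equations that do not define a hyperplane are ignored.

### 2.1 Random Levels

Let $L=\lceil\log_2n\rceil$. Order the sites at random, and for $0\le j\le L$ let $S_j$ consist of the first $\min(2^j,n)$ sites. The *level* $\operatorname{lev}(x)$ of a site $x$ is the least $j$ with $x\in S_j$. The next lemma is the usual net argument [11, 15].

**Lemma 3.** *Fix a family of $n^{O(1)}$ subsets of $S$. There is an integer $\Lambda=O(\log n)$ such that, with probability at least $1-1/n$, every member $A$ and all $j\le j'$ satisfy*
$$A\cap S_j=\emptyset\quad\Longrightarrow\quad |A\cap S_{j'}|<\Lambda 2^{j'-j}.$$

*Proof.* Given $S_{j'}$, the set $S_j$ is a random subset of it with density at least $2^{j-j'}$. It misses $\Lambda2^{j'-j}$ specified elements with probability at most $e^{-\Lambda}$. Apply a union bound. ∎

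Until Section 6, the sites are simplices, and we set
$$\eta=1/L,\qquad \gamma=\eta/100 .$$
Write $|\cdot|$ for the Euclidean norm. Fix a norm with $|v|\le\|v\|\le(1+\gamma)|v|$ whose unit ball is a polytope with $\widetilde O(1)$ vertices. Define
$$D_x(q)=\min_{p\in x}\|q-p\|,\qquad f_x(q)=e^{\eta\operatorname{lev}(x)}D_x(q).$$
The function $D_x$ is the maximum of $\widetilde O(1)$ affine *pieces*, each 1-Lipschitz for $\|\cdot\|$. The *winner* of $X\subseteq S$ at $q$ is the site of $X$ that minimizes $f_x(q)$, with ties going to the earlier site. The penalties lie in $[1,e]$, so the winner is only a constant-factor approximation. The parameter $\varepsilon$ enters in Section 4.

### 2.2 Sparse Sets

A *range* is a set of the form
$$A(\Pi,\rho)=\{x\in S: D_x(q)<\rho(q)\text{ for some }q\in\Pi\},$$
where $\Pi$ is the convex hull of at most $2d$ points and $\rho$ is affine. A range is specified by $O(1)$ real parameters. By quantifier elimination, membership of a given site depends on the signs of $\widetilde O(1)$ polynomials of bounded degree in these parameters. Hence there are $n^{O(1)}$ ranges [8]. We fix an order for which Lemma 3 holds for all ranges and all intersections of two ranges.

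For $a\le b$, a set $X\subseteq S_b$ is *$(a,b)$-sparse* if the following hold.

- **(S1)** $|X\cap S_j|\le\Lambda2^{j-a}$ for $a\le j\le b$.
- **(S2)** If $0\le j\le j'\le b$ and a range contains no site of $X\cap S_j$, then it contains at most $\Lambda2^{j'-j}$ sites of $X\cap S_{j'}$.

The set $S_b$ is $(0,b)$-sparse. Other sparse sets arise as conflict lists. An *$a$-cell* is a $d$-simplex on whose interior the winner of $S_a$ is a fixed site $s$, and $f_s$ is affine.

**Lemma 4.** *For every $a$-cell $\sigma$ and $b>a$, there is an $(a,b)$-sparse set $X(\sigma,b)$ that contains the winner of $S_b$ at every interior point of $\sigma$.*

*Proof.* Let $s$ be the winner of $S_a$ on $\sigma$, and let $A_0=A(\sigma,e^{-\eta a}f_s)$, extending $f_s$ affinely from $\sigma$. Every $x\in S_a$ has $D_x\ge e^{-\eta a}f_x\ge e^{-\eta a}f_s$ on $\sigma$, so $A_0\cap S_a=\emptyset$. If $x\notin S_a$ wins at a point of $\sigma$, then $D_x\le e^{-\eta a}f_x<e^{-\eta a}f_s$ there, so $x\in A_0$.

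Take $X(\sigma,b)=\{s\}\cup(A_0\cap S_b)$. Lemma 3 applied to $A_0$ gives (S1). Applied to the intersections of $A_0$ with other ranges, it gives (S2). ∎

## 3 Anisotropic Space Partitions

This section proves our main geometric lemma.

**Lemma 5 (Refinement).** *Let $\sigma$ be a $d$-simplex and let $X$ be a nonempty $(a,b)$-sparse set. Then $\sigma$ can be partitioned into $\widetilde O(2^{(k+1)(b-a)})$ simplices, on the interior of each of which the winner $s$ of $X$ is fixed and $f_s$ is affine. Given $q\in\sigma$ together with its winner, an index of the same size finds the simplex containing $q$ with $O(b-a+\log\log n)$ linear tests.*

We partition the region of each site separately. Fix $s\in X$, and let $\ell=\operatorname{lev}(s)$.

### 3.1 Wedges

Each face $G$ of $s$, including $s$ itself, has a normal cone, which is full-dimensional in the orthogonal complement of $G$. Using a grid on the surface of a cube, cut this cone into $\widetilde O(1)$ cones $N$ with $O(1)$ facets and angular diameter at most $\gamma$. The *wedges* $W=G+N$ partition $\mathbb R^d$. Resolving their facets gives an index of size $\widetilde O(1)$ for them.

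Fix a wedge and a unit vector $u\in N$. For $q=p+v$, with $p\in G$ and $v\in N$, define
$$t=t(q)=\langle u,v\rangle,\qquad \bar q=p+tu .$$
Both depend affinely on $q$. The point $\bar q$ lies in $H=G+\mathbb R_{\ge0}u$, which has dimension at most $k+1$, and $t(\bar q)=t(q)$. Since $\operatorname{dist}(q,s)=|v|$, the bound on the angle gives
$$\|q-\bar q\|\le2\gamma t,\qquad t\le \operatorname{dist}(q,s)\le D_s(q)\le(1+\gamma)\operatorname{dist}(q,s)\le(1+2\gamma)t. \tag{1}$$

For $x\in X$, let $w_x=e^{\eta(\operatorname{lev}(x)-\ell)}\in[1/e,e]$. On the part of $H$ where $t>0$, define
$$y_x=w_xD_x/t .$$
These functions almost decide the comparisons between $s$ and the other sites.

**Lemma 6.** *Let $q\in W$ with $t>0$, and let $x\in X$.*

*(i) If $f_s(q)\le f_x(q)$, then $y_x(\bar q)>1-10\gamma$.*

*(ii) If $f_x(q)\le f_s(q)$, then $y_x(\bar q)\le1+10\gamma$.*

*(iii) If $\operatorname{dist}(q,x)\le\operatorname{dist}(q,s)$, then $D_x(\bar q)\le(1+10\gamma)t$.*

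*Proof.* By (1), moving from $q$ to $\bar q$ changes $D_x$ by at most $2\gamma t$, and $w_xD_x$ by less than $6\gamma t$. The three hypotheses give, respectively, $w_xD_x(q)\ge t$, $w_xD_x(q)\le(1+2\gamma)t$, and $D_x(q)\le(1+2\gamma)t$. ∎

The next lemma explains the purpose of the penalties. A site can compete with $s$ only by being strictly closer than every site of lower level, and few sites can do that.

**Lemma 7.** *Let $\Pi\subset H$ be the convex hull of at most $2d$ points, and let $1\le j\le j'\le b$. Suppose that $y_x\ge1-20\gamma$ on $\Pi\cap\{t>0\}$ for every $x\in X\cap S_{j-1}$. Then at most $\Lambda2^{j'-j+1}$ sites $x\in X\cap S_{j'}$ satisfy*
$$D_x\le e^{\eta(\ell-j)}(1+10\gamma)\,t$$
*somewhere in $\Pi\cap\{t>0\}$.*

*Proof.* By hypothesis, the range $A\big(\Pi,\,e^{\eta(\ell-j+1)}(1-20\gamma)t\big)$ contains no site of $X\cap S_{j-1}$. It contains all the sites being counted, because $e^\eta(1-20\gamma)>1+10\gamma$. Apply (S2). ∎

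### 3.2 Building the Cells

We need one further tool, whose proof is deferred to Section 5.

**Lemma 8 (Envelopes).** *Let $G$ be a simplex of constant dimension $j$, and let $g_1,\dots,g_r$ be nonnegative functions on $G$, each the maximum of at most $\kappa$ affine functions. For $0<\gamma\le1/2$, we can partition $G$ into $r^j(\kappa\log(2r)/\gamma)^{O(1)}$ simplices, each with an affine function $\rho$ such that*
$$\min_i g_i\le\rho\le(1+\gamma)\min_i g_i .$$
*An index of the same size locates a point with $O(\log(r\kappa/\gamma))$ linear tests.*

*Proof of Lemma 5.* Fix $s$ and a wedge $W$ as above, and let $\ell^+=\max(\ell,a)$. We work first in $G$, then in $H$, and finally in $\mathbb R^d$.

**Step 1: Prisms.** Consider $x\in X$ with $\operatorname{lev}(x)<\ell$, and let $c_x=(1-10\gamma)/w_x$. Then
$$c_x\ge e^\eta(1-10\gamma)>1+\gamma\ge\|u\|.$$
Therefore $D_x(p+tu)-c_xt$ is strictly decreasing in $t$, and it has a unique root $g_x(p)\ge0$. Solving for $t$ in each piece of $D_x$ shows that $g_x$ is the maximum of $\widetilde O(1)$ affine functions.

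Add to these functions a positive constant that bounds $t$ on $\sigma$, and apply Lemma 8. By (S1), this gives $\widetilde O(2^{k(\ell^+-a)})$ simplices $\tau\subseteq G$. Over each, form the *prism*
$$\Pi=\{p+tu: p\in\tau,\ 0\le t\le\rho(p)\},$$
which has at most $2d$ vertices. If $s$ wins at $q\in W\cap\sigma$ and $t>0$, then $t<g_x(p)$ for all these $x$, by Lemma 6(i). So $\bar q$ lies in a prism.

Conversely, let $p+tu\in\Pi$ with $t>0$, and let $x\in X$ have level below $\ell$. Put $t'=t/(1+\gamma)$. Then $t'\le g_x(p)$, so
$$D_x(p+tu)\ge c_xt'-(1+\gamma)(t-t')=c_xt'-\gamma t.$$
Since $w_x\le1$, it follows that $y_x\ge1-20\gamma$. The hypothesis of Lemma 7 thus holds on $\Pi$ for every $j\le\ell$.

Let $Y$ be the set of $x\in X$ such that $\min(w_x,1)D_x\le(1+10\gamma)t$ somewhere in $\Pi\cap\{t>0\}$. We claim that
$$|Y|=\widetilde O(2^{b-\ell^+}). \tag{2}$$
If $\ell\le a$, this follows from (S1). Otherwise, Lemma 7 with $j'=j$ shows that each level $1\le j<\ell$ contributes at most $2\Lambda$ sites. With $j=\ell$ and $j'=b$, it shows that all levels from $\ell$ on contribute at most $\Lambda2^{b-\ell+1}$ together. Level 0 has only one site. This proves (2).

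**Step 2: Rivals.** For each face $F$ of a site, fix an affine map $h_F$ that gives orthonormal coordinates perpendicular to $F$, so that $|h_F(q)|=\operatorname{dist}(q,\operatorname{aff}F)$. Within $\Pi$, resolve the following hyperplanes for every $x\in Y$:

- $\alpha=ct$, for each piece $\alpha$ of $D_x$ and each $c\in\{(1-10\gamma)/w_x,\ (1+10\gamma)/w_x,\ 2\}$;
- $h=\pm4t$, for each face $F$ of $x$ and each coordinate $h$ of $h_F$.

The value $c=2$ and the second family are needed only in Section 3.3. Since $\dim H\le k+1$, we obtain $\widetilde O(2^{(k+1)(b-\ell^+)})$ simplices $\Gamma$.

On the interior of $\Gamma$, each of the conditions $y_x\le1-10\gamma$ and $y_x\le1+10\gamma$ holds either everywhere or nowhere. This is also true for $x\in X\setminus Y$, where both fail. Discard $\Gamma$ if the first condition holds for some $x$. By Lemma 6(i), the site $s$ wins at no point that projects into the interior of such a simplex.

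Otherwise, let $Z$ be the set of sites satisfying the second condition. It contains $s$. Apply Lemma 7 to a single interior point of $\Gamma$, with $j'=j$ for each $1\le j\le b$. Its hypothesis holds because $\Gamma$ was not discarded. We get $|Z|\le1+2\Lambda L$.

**Step 3: Cells.** The set $\{q\in W\cap\sigma:\bar q\in\Gamma\}$ is a convex polytope with $O(1)$ facets. Within it, resolve the $\widetilde O(1)$ hyperplanes on which two pieces of the functions $f_x$, $x\in Z$, agree. On the interior of each resulting simplex, the winner of $Z$ is fixed and $f_s$ is affine. By Lemma 6(ii), $s$ is the winner of $X$ there exactly when it is the winner of $Z$. Keep the simplices on which $s$ wins.

The simplices kept for $s$ have disjoint interiors, and they cover every generic point of $\sigma$ at which $s$ wins. Taken over all $s\in X$, they therefore partition $\sigma$.

By (S1), at most $\Lambda2^{j-a}$ sites have $\ell^+=j$. The total size, including the indices, is
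$$\sum_{j=a}^b\widetilde O\big(2^{j-a}\cdot2^{k(j-a)}\cdot2^{(k+1)(b-j)}\big)=\widetilde O\big(2^{(k+1)(b-a)}\big).$$
Given $q$ and its winner, we locate the wedge, the prism, the simplex $\Gamma$ and the final simplex in turn. Each takes $O(b-a+\log\log n)$ tests, all linear in $q$. ∎

### 3.3 Tame Cells

Fix a $d$-simplex $\Omega$ containing all points within distance $\operatorname{diam}(S)/\varepsilon$ of the sites. Outside $\Omega$, every site is an $\varepsilon$-ANN, and $d+1$ convex cells suffice. Let $\mathcal T$ be the partition given by Lemma 5 for $\Omega$ and $X=S$, with $a=0$ and $b=L$. It has $\widetilde O(n^{k+1})$ cells.

The distance to $S$ may range over arbitrarily many scales within one cell. We show that a single affine function captures this variation. A site $x$ is *relevant* to $\sigma\in\mathcal T$ if it is a Euclidean nearest neighbor of some interior point of $\sigma$. A face $F$ of a relevant site $x$ is *active* if, for some interior point of $\sigma$, the closest point of $x$ lies in the relative interior of $F$.

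**Lemma 9.** *Let $\sigma\in\mathcal T$, and let $t$ be the affine function of the wedge that produced it. For all $q\in\sigma$ and all active faces $F$,*
$$t(q)/3\le\operatorname{dist}(q,S),\qquad |h_F(q)|\le5\sqrt d\;t(q).$$

*Proof.* Let $s$ be the winner on $\sigma$. Every site $x$ has $D_x\ge D_s/e\ge t/e$ on $\sigma$, which gives the first inequality.

Let $\Gamma$ be the simplex of Step 2 from which $\sigma$ arose. Interior points of $\sigma$ project into the interior of $\Gamma$. If $x$ is relevant, Lemma 6(iii) shows that $x\in Y$, and that $D_x<2t$ at an interior point of $\Gamma$. By Step 2, $D_x\le2t$ on all of $\Gamma$. By (1), $\operatorname{dist}(q,x)\le3t(q)$ on all of $\sigma$.

Now let $F$ be an active face of $x$, and let $h$ be a coordinate of $h_F$. At an interior point $q_0$ witnessing that $F$ is active, $|h(q_0)|\le\operatorname{dist}(q_0,x)\le3t$. Hence $|h(\bar q_0)|<4t$. By Step 2, $|h|\le4t$ on all of $\Gamma$, and so $|h|\le5t$ on $\sigma$. ∎

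## 4 The ANN Data Structure

A query first finds its cell in $\mathcal T$ and then searches within that cell. Lemma 5 performs the first task once the winner is known. Finding the winner by nested refinement would lose a polylogarithmic factor in storage at every step. We avoid accumulating these losses by returning twice to a partition of all of $\Omega$.

**Lemma 10.** *There is an index of size $\widetilde O(n^{k+1})$ that locates a point in $\mathcal T$ with $O(\log n)$ linear tests.*

*Proof.* Choose an integer $z=\Theta(\log\log n)$ such that $2^z$ exceeds the hidden factor in Lemma 5. Let $m=\lceil\sqrt{Lz}\,\rceil$, so that $z\le m=o(L)$. Treat $\Omega$ as a $0$-cell with $X(\Omega,b)=S_b$. For an $a$-cell $\sigma$ and $b>a$, we have two structures, each with query time $O(b-a+z)$.

- $\mathrm{Scan}(\sigma,b)$ resolves all hyperplanes on which two pieces of the functions $f_x$, $x\in X(\sigma,b)$, agree. It finds the winner of $S_b$, and its size is $2^{O(b-a+z)}$.
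- $\mathrm{Split}(\sigma,b)$ is the structure of Lemma 5 for $X(\sigma,b)$. Given the winner of $S_b$, it finds a $b$-cell. Its size is at most $2^{(k+1)(b-a)+z}$.

Let $a^*=L-cm$, for an integer constant $c$ fixed below. A query has four stages. We store every structure that some query can reach.

1. Advance from level $0$ to level $a^*$ in steps of at most $m$ levels, applying Scan and then Split to the current cell. There are at most $L/m+1$ steps, for a total time of $O(L)$. The accumulated excess in the number of cells is at most $2^{z(L/m+1)}\le2^{2m}$. So the storage is $2^{(k+1)a^*+O(m)}$, with an implied constant independent of $c$. Fix $c$ so that this is at most $2^{(k+1)L}$.

2. Forget the current cell, but keep the winner of $S_{a^*}$. Apply $\mathrm{Split}(\Omega,a^*)$. In $O(L)$ time, this finds an $a^*$-cell $\sigma$ from a family of only $2^{(k+1)a^*+z}$ cells.

3. Advance from level $a^*$ to level $L$ in steps of at most $z$ levels. To go from $b$ to $b'$, apply Scan to the current $b$-cell. Then apply $\mathrm{Split}(\sigma,b')$, always with the same $\sigma$. There are $O(m/z)$ steps of cost $O(m)$, for a total of $O(m^2/z)=O(L)$. At level $b$ there are at most $2^{(k+1)b+2z}$ cells over all $\sigma$, and each has a Scan structure of size $2^{O(z)}$. The storage is $\widetilde O(n^{k+1})$.

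4. The winner of $S$ is now known. Apply $\mathrm{Split}(\Omega,L)$, whose cells form $\mathcal T$.

The whole index is a directed acyclic graph of linear tests. A node at which a winner becomes known points to that winner's part of the next Split structure. ∎

Next we normalize a cell $\sigma\in\mathcal T$ by a projective map. Let $v_0,\dots,v_d$ be its vertices and $\lambda_0,\dots,\lambda_d$ its barycentric coordinates. For interior points $q$, where $t(q)>0$, define
$$\mu_i(q)=\frac{\lambda_i(q)\,t(v_i)}{t(q)},\qquad \phi_x(q)=\frac{\operatorname{dist}(q,x)^2}{t(q)^2}.$$
The vector $\mu(q)$ lies in the standard simplex. By Lemma 9, $\Phi=\min_x\phi_x\ge1/9$. Thus any site whose value is within an additive $\varepsilon/9$ of $\Phi(q)$ is an $\varepsilon$-ANN of $q$.

**Lemma 11.** *There is a constant $C$, depending only on $d$, with the following property. For every relevant site $x$ and interior point $q$, there is an affine function $\alpha_{x,q}$ with $O(1)$ coefficients such that all interior points $q'$ satisfy*
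$$\phi_x(q')\le C|\mu(q')|^2+\alpha_{x,q}(\mu(q')),$$
*with equality for $q'=q$.*

*Proof.* For an active face $F$, let $M_F$ be the matrix with columns $h_F(v_i)/t(v_i)$. If $t(v_i)=0$, then $h_F(v_i)=0$ by Lemma 9, and we use a zero column. Then $h_F/t=M_F\mu$. By Lemma 9, the squared operator norm of $M_F$ is at most $C=25d(d+1)$.

Write $\mu=\mu(q)$ and $\mu'=\mu(q')$. Parametrize the segment $qq'$ by
$$q(\theta)=\frac{(1-\theta)\,q/t(q)+\theta\,q'/t(q')}{(1-\theta)/t(q)+\theta/t(q')},\qquad 0\le\theta\le1 .$$
Then $\mu(q(\theta))=(1-\theta)\mu+\theta\mu'$.

The function $\psi(\theta)=\phi_x(q(\theta))$ is continuously differentiable, because the squared distance to a convex set is. On each of finitely many intervals, it equals $|M_{F'}\mu(q(\theta))|^2$ for an active face $F'$. Hence $\psi''\le2C|\mu'-\mu|^2$ on each interval.

Let $F$ be the face whose relative interior contains the point of $x$ closest to $q$. The squared distances to $x$ and to $\operatorname{aff}F$ have the same value and gradient at $q$. Integrating twice gives
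$$\phi_x(q')\le|M_F\mu|^2+2\langle M_F\mu,\,M_F(\mu'-\mu)\rangle+C|\mu'-\mu|^2 .$$
The right side has the required form. ∎

For part (b) we use the following consequence of the polytope membership structure of [6].

**Fact B** ([1, Lemma 2.1 of the arXiv version]). *Consider finitely many concave functions on the unit ball of $\mathbb R^d$, with values in $[0,1]$ and gradients of norm at most $1$. With $O(1/\varepsilon^{d/2})$ storage, we can find in $O(\log(1/\varepsilon))$ time a function whose value at a query point is within $\varepsilon$ of the minimum.*

*Proof of Theorem 1.* Let $\varepsilon'$ be a sufficiently small constant multiple of $\varepsilon$, and fix $\sigma\in\mathcal T$.

**(a)** Group the interior points of $\sigma$ by the values $\lfloor\mu_i/\varepsilon'\rfloor$, for $1\le i\le d$. After multiplication by $t$, these conditions are linear in $q$. They partition $\sigma$ into $O(1/\varepsilon^d)$ convex cells with $O(1)$ facets, which are located by $d$ binary searches.

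In each cell, choose an interior point $q$, and take its nearest site $x$ as the representative. Let $q'$ be another interior point of the cell, with nearest site $x'$. Two applications of Lemma 11 give
$$\phi_x(q')\le\phi_x(q)+O(\varepsilon')\le\phi_{x'}(q)+O(\varepsilon')\le\phi_{x'}(q')+O(\varepsilon').$$
So $x$ is an $\varepsilon$-ANN of $q'$. By continuity, it is valid on the closed cell. Together with Lemma 10, this proves (a) for simplices.

For flats, replace each flat by a simplex that contains the projection onto it of the ball of radius $\omega$ about the origin. This preserves all distances from points of the ball. Our size bounds do not depend on $\omega$, so the labeled diagram and its index have finitely many combinatorial types. Choose a sequence $\omega\to\infty$ along which the type is fixed and the normalized coefficient vectors of all tests and facets converge. At any point where no limit function vanishes, all signs eventually stabilize. The limit cells therefore partition $\mathbb R^d$, and the limit index locates them correctly. The representatives are valid at generic points, and hence on the closed cells.

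**(b)** For each interior point $q$, take the function $\alpha_{x,q}$, where $x$ is a nearest site of $q$, and label it by $x$. By Lemma 11, the minimum of this family at $\mu(q')$ equals $\Phi(q')-C|\mu(q')|^2$. The coefficients are bounded, so a finite subfamily approximates every member within $\varepsilon'$ on the standard simplex.

Apply Fact B to this subfamily, in the coordinates $\mu_1,\dots,\mu_d$, after a constant shift and scaling. By Lemma 11, the label $x$ of the function returned for a query $q'$ satisfies $\phi_x(q')\le\Phi(q')+O(\varepsilon')$. This extends by continuity to boundary points with $t(q')>0$. If $t(q')=0$, then the winner of $\sigma$ contains $q'$ by (1), and we report it. The storage is $O(1/\varepsilon^{d/2})$ per cell of $\mathcal T$, and Lemma 10 completes the proof. ∎

## 5 Storage Bounds for Envelopes

It remains to prove Lemma 8. We build a hierarchical cutting in which a function contributes new hyperplanes once it becomes affine. These eventually reduce it, approximately, to a multiple of one barycentric coordinate.

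*Proof of Lemma 8.* The case $j=0$ is trivial, so assume $j\ge1$. We construct a tree of simplices rooted at $G$. Each node has a multiset of *pending* hyperplanes. It passes to each child those that cross the child.

**The hyperplanes.** The *primary* hyperplanes of a function $g$ are those on which two of its pieces agree. They are pending at the root, each with multiplicity $R$, to be chosen below.

On any path, consider the first node $\tau$ crossed by no primary hyperplane of $g$. On $\tau$ we have $g=\sum_i c_i\lambda_i$, where the $\lambda_i$ are the barycentric coordinates of $\tau$ and $c_i\ge0$. At this node we add the *secondary* hyperplanes
$$c_i\lambda_i=\theta\,c_{i'}\lambda_{i'},\qquad i\ne i',\quad \theta\in\{1/J,2/J,\dots,1\},\quad J=\lceil j/\gamma\rceil .$$
There are at most $\kappa'=(j+1)^2J$ of them.

Suppose that none of them crosses a descendant $\tau'$, and that $g$ is not identically zero on $\tau$. Then one term $c_{i'}\lambda_{i'}$ is largest throughout $\tau'$. The ratio of every other term to it varies by at most $1/J$. So $g/(c_{i'}\lambda_{i'})$ is at least $1$ and varies by at most $\gamma$. Hence, for some constant $c\ge0$,
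$$g\le c\lambda_{i'}\le(1+\gamma)g\quad\text{on }\tau'. \tag{3}$$
If $g$ vanishes on $\tau$, then (3) holds with $c=0$.

**The depth.** Let $B$ be a large constant and $E$ a positive integer. Set
$$R=\kappa'BE,\qquad m_0=r(R\kappa^2+\kappa'),\qquad m_{i+1}=(1+1/E)\,m_i/B .$$
We can choose $E=O(\log(r\kappa/\gamma))$ so that $e\,m_0<B^E$, which gives $m_E<1$.

We maintain that a node at depth $i$ has at most $m_i$ pending hyperplanes. Subdivide it by Fact A(i), with $m=m_i$. This creates $O(1)$ children, each inheriting at most $m_i/B$ hyperplanes. A function adds secondary hyperplanes at a child only if one of its primary hyperplanes crossed the parent. There are at most $m_i/R$ such functions. So the child receives at most
$$\kappa'm_i/R=m_i/(BE)\le m_{i+1}/E$$
new hyperplanes, and the invariant is preserved. We stop at the first depth where $m_i<1$. At that depth, $m_i\ge1/B$.

**The size.** Let $N_i$ be the number of nodes at depth $i$, and let $U_i=N_im_i^j$. Let $V_i$ be the sum, over these nodes, of the quantity $v$ of Fact A(i). Since $m_{i+1}\le2m_i/B$, that fact gives
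$$U_{i+1}\le C'(U_i/B+V_i),$$
where $C'\ge1$ depends only on $j$. Take $B\ge4C'$.

A vertex formed by inherited hyperplanes is interior to at most one child. Each child has at most $m_{i+1}^j/E$ vertices that involve a new hyperplane. Therefore
$$V_{i+1}\le V_i+U_{i+1}/E .$$
Let $K_i=m_0^j(1+2C'/E)^i$. The two recurrences give, by induction, $V_i\le K_i$ and $U_i\le2C'K_i$. For $i\le E$ we have $K_i=O(m_0^j)$. Since $m_i\ge1/B$, every depth has $O(m_0^j)$ nodes.

**The leaves.** No hyperplane is pending at a leaf. So every function satisfies (3) there, with a barycentric coordinate of the leaf or of one of its ancestors. There are only $O(E)$ such coordinates. For each of them, keep the smallest constant $c$ that occurs. The minimum of these $O(E)$ affine functions lies between $\min_i g_i$ and $(1+\gamma)\min_i g_i$.

Resolve the $O(E^2)$ hyperplanes on which two of them agree. The minimum is then affine on each simplex, and we take it as $\rho$. The total size is $m_0^jE^{O(1)}$, and a point is located with $O(E)$ tests. ∎

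## 6 Curved Sites

For Theorem 2 we only need to count faces, so a combinatorial bound can replace Lemma 8.

**Fact C** ([19] with [12], see also [20]). *Consider at most $n$ semi-algebraic functions $g_x$ of constant description complexity, on a common domain in $\mathbb R^k$. For $K\ge1$, there are $O(Kn^{k+\delta})$ distinct sets of the form $\{x:g_x(p)\le t\}$ that have size at most $K$.*

This is the standard bound for the $(\le K)$-level of an arrangement. General position is not needed here. After raising $t$ slightly, a witness $(p,t)$ lies on no graph, so its set survives a small perturbation.

*Proof of Theorem 2.* The sites that meet an open Euclidean ball form one of $n^{O(1)}$ subsets [8]. Choose levels satisfying Lemma 3 for these subsets. Now let $\eta=\varepsilon/(2L)$ and $\gamma=\eta/4$, and give site $x$ the weight $e^{\eta\operatorname{lev}(x)}\le1+\varepsilon$. Let $U$ be a $\gamma$-dense set of $O(\gamma^{1-d})$ unit vectors.

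**Short lists.** For a point $q$, let $s$ be a site of $I(q)$ with the highest level $\ell$. Let $p\in s$ be closest to $q$, and let $t=|q-p|$. Choose $u\in U$ with $|q-(p+tu)|\le\gamma t$. Define
$$Z=\{x\in S_\ell:\operatorname{dist}(p+tu,x)\le c_xt\},\qquad c_x=e^{\eta(\ell-\operatorname{lev}(x))}+\gamma .$$
Then $I(q)\subseteq Z$.

If $t=0$, then $Z=\{s\}$, because the sites are disjoint. Otherwise, for $1\le j\le\ell$, the open ball about $q$ of radius $e^{\eta(\ell-j+1)}t$ misses $S_{j-1}$, since $s\in I(q)$. This ball meets every site of $Z$ of level $j$, because
$$e^{\eta(\ell-j)}+2\gamma<e^{\eta(\ell-j+1)}.$$
By Lemma 3, $|Z|\le K$, where $K=1+2\Lambda L$.

**Few lists.** Fix $s$ and $u$. Since $c_x>1$, the function $\operatorname{dist}(p+tu,x)-c_xt$ is strictly decreasing in $t$. Its root $g_x(p)$ is a semi-algebraic function of $p\in s$, of constant description complexity, and $Z=\{x\in S_\ell:g_x(p)\le t\}$.

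A cylindrical decomposition splits $s$ into $O(1)$ parts, each projecting injectively into a coordinate subspace of dimension at most $k$. Apply Fact C to each part. Over all $s$ and $u$, the number of distinct lists $Z$ is
$$O\big(n\cdot\gamma^{1-d}\cdot Kn^{k+\delta}\big). \tag{4}$$

**From lists to faces.** Take a closed box $Q$ that meets every component of every face. It suffices to count the components of the sets $V_I\cap Q$. Each component is compact, so it has a lexicographically smallest point $q$. Let $Z$ be the list of $q$. Then $I\subseteq I(q)\subseteq Z$.

By continuity, the diagrams of $S$ and of $Z$ coincide near $q$. Hence $q$ is a local lexicographic minimum of $V_I^Z\cap Q$, where $V_I^Z$ is the corresponding face in the diagram of $Z$. The triple $(Z,I,q)$ determines the component.

For fixed $Z$, there are $K^{O(1)}$ choices of $I$, by the bound on sign patterns [8]. For fixed $Z$ and $I$, the set of local lexicographic minima is defined by a first-order formula with $O(1)$ variables and $O(K)$ conditions of constant complexity. It therefore has $K^{O(1)}$ components [8]. It contains no arc, because the lexicographic order is strictly monotone along some subarc of any semi-algebraic arc. So it consists of $K^{O(1)}$ points.

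Multiplying (4) by $K^{O(1)}$ and absorbing the logarithms into $n^\delta$ proves the theorem. ∎

## 7 Conclusions and Future Work

We have shown that approximate Voronoi diagrams of $k$-dimensional simplices and flats have worst-case size $n^{k+1}$, up to logarithmic factors and for fixed $\varepsilon$, in every fixed ambient dimension. They can be searched in logarithmic time.

Several matters are not settled here. We have not removed the logarithmic factors, which are known to be unnecessary for points. We do not claim that the dependence on $\varepsilon$ is optimal, and we have not analyzed preprocessing time. For $k=d-1$, our lower bound uses intersecting sites, and disjoint sites can behave better, as they do in $\mathbb R^3$ [16]. Finally, Theorem 2 bounds the complexity of a diagram but gives no index for it. It would be useful to have a point-location structure of matching size for curved sites of every dimension.

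## Appendix A: Lower Bound

The grid construction used for segments in [2, 13], and the related construction of Aronov [5], extend directly to every $k$. The bound holds even if the cells may overlap and have arbitrary complexity.

**Theorem 12.** *For all $0\le k<d$ and $\varepsilon>0$, there are $n$ flats, or $n$ simplices, of dimension $k$ in $\mathbb R^d$ such that every cover of space by convex cells, each with a representative that is an $\varepsilon$-ANN throughout the cell, has $\Omega(n^{k+1})$ cells. If $k\le d-2$, the sites can be pairwise disjoint.*

*Proof.* Let $m=\lfloor n/(k+1)\rfloor$, and fix $0<\xi<1/(2+2\varepsilon)$. In a subspace $\mathbb R^{k+1}$ with coordinates $x_0,\dots,x_k$, take the flats $F_{a,i}=\{x_a=i\}$ for $0\le a\le k$ and $1\le i\le m$.

If $k\le d-2$, translate $F_{a,i}$ by $a\zeta$ in a direction orthogonal to this subspace, where $\zeta>0$ and $(1+\varepsilon)k\zeta<\xi$. This makes the flats disjoint. To obtain simplices, replace each flat by a simplex containing the projection of $[0,m+1]^{k+1}$ onto it. Place any remaining sites far away.

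Consider the $m^{k+1}$ query points
$$\big(i+\xi,\ j_1+\tfrac12,\ \dots,\ j_k+\tfrac12\big),\qquad 1\le i,j_1,\dots,j_k\le m .$$
Such a point is at distance $\xi$ from $F_{0,i}$ and at least $1/2$ from every other site. Its representative must therefore be $F_{0,i}$.

Suppose that two of these points lie in one cell. They have the same $i$, so they differ in some $j_a$. The segment joining them contains a point at which $x_a$ is an integer in $[1,m]$. That point is at distance $\xi$ from $F_{0,i}$, but at distance less than $\xi/(1+\varepsilon)$ from another site. By convexity it lies in the cell, which is a contradiction. Hence at least $m^{k+1}$ cells are needed. ∎
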